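# Serrin's interior regularity criterion by difference quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a distributional solution of the Navier–Stokes equations that lies locally in $L^p_tL^s_x$, where $2/p+n/s=1$ and $2<p<\infty$. We give a short proof that $u$ lies locally in $L^p_tC^\infty_x$. The proof applies one linear inequality for difference quotients once for each derivative, always in the same space. It yields the theorem of Chen, Galdi, Poggi and Schikorra, removes their additional hypothesis for $p<4$, and reaches the optimal time exponent. No earlier regularity criterion is used.

## 1. Introduction

Let $\Omega\subset\mathbb R^n\times\mathbb R$ be open, $n\ge2$. A *cylinder* is a product $B\times I$ of an open ball and a bounded open interval. The operators $\nabla$, $\Delta$, $\operatorname{div}$ and $\partial^\alpha$ act on $x$ only, and repeated indices are summed.

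A field $u\in L^2_{\rm loc}(\Omega)$ is a *distributional solution* of the Navier–Stokes equations if $\operatorname{div}u=0$ and

$$
\iint u\cdot(\partial_t\varphi+\Delta\varphi+u\cdot\nabla\varphi)\,dx\,dt=0
$$

for all divergence-free $\varphi\in C_c^\infty(\Omega;\mathbb R^n)$.

We say that $u\in L^p_tL^s_x$ *locally* if $u\in L^p(I;L^s(B))$ for every cylinder $B\times I\Subset\Omega$. Likewise, $u\in L^q_tC^\infty_x$ locally if $u\in L^q(I;C^m(\overline B))$ for every such cylinder and every $m$. Throughout,

$$
\frac2p+\frac ns=1,\qquad 2<p<\infty,\qquad\text{so that } n<s<\infty. \tag{1}
$$

### Previous results

Take $n=3$. Serrin [10] proved interior spatial smoothness of solutions in $L^p_tL^s_x$ when $2/p+3/s<1$. Struwe [12] and Takahashi [13] treated the case of equality. These results also assume $u\in L^\infty_tL^2_x$ and $\operatorname{curl}u\in L^2_{t,x}$.

For $p\ge3$, Luo and Tsai [7, Appendix] proved local boundedness with these two assumptions replaced by $u\in L^\infty_tL^1_x$ and, in the case of equality, a condition on the pressure. Galdi [3] covered the whole range (1) without such a condition, assuming boundedness in time of the gradient part of $u$. Chen, Galdi, Poggi and Schikorra then dispensed with boundedness in time. Their exponent $s'$ is our $p$.

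**Theorem A** ([1, Theorem 1.1]). *Let $n=3$, assume (1), and let $u$ be a distributional solution with $u\in L^p_tL^s_x$ locally. If $p<4$, assume also that $u\in L^4_tL^r_x$ locally for some $r>1$. Then $u\in L^q_tC^\infty_x$ locally for every $q\in(2,p)$.*

The proof in [1], the only one we know of, has five stages:

1. an interior regularity lemma for the Stokes system, using the Helmholtz projection and a truncated Oseen tensor;
2. two iterations along the line (1), which move $p$ into $[4,8]$;
3. an energy estimate for an auxiliary boundary value problem, giving $\operatorname{curl}u\in L^2_{t,x}$;
4. an appeal to the results of Serrin and Takahashi;
5. maximal parabolic regularity, followed by a bootstrap in Bessel potential spaces.

### What is new

We give a direct proof of the following stronger statement.

**Theorem 1.** *Let $n\ge2$ and assume (1). If $u$ is a distributional solution in $\Omega$ with $u\in L^p_tL^s_x$ locally, then $u\in L^p_tC^\infty_x$ locally.*

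Theorem A follows by Hölder's inequality in time. Theorem 1 needs no extra hypothesis for $p<4$, and it includes $q=p$. This exponent is optimal: Serrin's example $u=a(t)\nabla\psi(x)$, with $\psi$ harmonic, is a solution for every $a\in L^p$.

The main point is the proof. We show that difference quotients of a solution $v$ of the Stokes system with force $-\operatorname{div}F$ satisfy

$$
\|\chi\,\delta_hv\|_{L^p_tL^s_x}\le C_0\|\chi\,\delta_hF\|_{L^{p/2}_tL^{s/2}_x}+O(1)\qquad(h\to0).
$$

The same cutoff $\chi$ appears on both sides, and $C_0$ does not depend on it. Take $F=u\otimes u$ on a cylinder where the norm of $u$ is small. Then the first term on the right is absorbed by the left, and $\nabla u\in L^p_tL^s_x$ locally. The identical step gives every higher derivative.

The exponents never change. Stages 2–5 are replaced by this one step, and stage 1 by the observation that $\Delta v$ solves the heat equation when $F=0$. The proof of Theorem 1 uses no vorticity equation, energy estimate, singular integral estimate, fractional Sobolev space or fixed point theorem.

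The ingredients are classical. The kernel in Lemma 2 is Oseen's [9], and its mixed-norm bound is due to Fabes, Jones and Rivière [2]; we include the short proof. Subtracting an Oseen potential from a local solution is also done in [1, 3]. Smallness of the critical norm on small cylinders is used in [7, 12, 13]. The method of difference quotients is Nirenberg's [8], and propagating regularity through a translation-invariant bilinear estimate is familiar for mild solutions on the whole space (see [6]).

## 2. Notation and textbook facts

Put

$$
X=L^p(\mathbb R;L^s(\mathbb R^n)),\qquad Y=L^{p/2}(\mathbb R;L^{s/2}(\mathbb R^n)).
$$

We write $X(Q)$, $X_{\rm loc}(Q)$, and so on, for the corresponding spaces on $Q$. Hölder's inequality gives $\|f\otimes g\|_Y\le\|f\|_X\|g\|_X$.

For a spatial coordinate vector $e$ and $h\neq0$, let

$$
\tau_hf(x,t)=f(x+he,t),\qquad \delta_hf=\frac{\tau_hf-f}{h}.
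$$

As usual, $\|\delta_hf\|_X\le\|\nabla f\|_X$. Conversely, if $\chi$ is a test function and $\chi\delta_hf$ stays bounded in $X$ as $h\to0$, then $\chi\partial_ef\in X$, because $X$ is reflexive. The symbol $O(1)$ denotes a quantity that stays bounded as $h\to0$. Its bound may depend on everything except $h$.

Besides the inequalities of Hölder, Young and Sobolev, we use three textbook facts.

**(F1)** Convolution with $|t|^{1/p-1}$ is bounded from $L^{p/2}(\mathbb R)$ to $L^p(\mathbb R)$ for $2<p<\infty$. This is the Hardy–Littlewood–Sobolev inequality [11, Ch. V, §1].

**(F2)** A distribution that solves the homogeneous heat equation in an open set is smooth there [5, §4.4].

**(F3)** If $B'\Subset B$ are balls, $m\ge0$, $f\in L^1(B)$ and $\Delta f\in W^{m,\infty}(B)$, then

$$
\|f\|_{C^{m+1}(\overline{B'})}\le C\big(\|f\|_{L^1(B)}+\|\Delta f\|_{W^{m,\infty}(B)}\big).
$$

To see this, subtract the Newtonian potential of a cutoff of $\Delta f$ and use the interior estimates for harmonic functions [4, Chs. 2 and 4]. Theorem 1 needs only $m=0$.

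## 3. The linear inequality

Let $v$ be a vector field and $F$ a matrix field, both locally integrable in an open set $Q$. Call $(v,F)$ a *Stokes pair* in $Q$ if $\operatorname{div}v=0$ and

$$
\iint \big(v\cdot(\partial_t+\Delta)\varphi+F_{jl}\,\partial_l\varphi_j\big)\,dx\,dt=0 \tag{2}
$$

for all divergence-free $\varphi\in C_c^\infty(Q;\mathbb R^n)$. This is the weak form of $\partial_tv-\Delta v+\nabla\pi=-\operatorname{div}F$. Thus $u$ is a distributional solution exactly when $(u,u\otimes u)$ is a Stokes pair.

Let $\Gamma$ be the heat kernel. For $t>0$ set $\rho(x,t)=(|x|^2+t)^{1/2}$, $k=\rho^{-n-1}$, and

$$
K_{ijl}(x,t)=-\delta_{ij}\,\partial_l\Gamma(x,t)-\int_t^\infty\partial_i\partial_j\partial_l\Gamma(x,\sigma)\,d\sigma .
$$

For $t\le0$ set $\Gamma$, $k$ and $K$ equal to zero. Integrating the elementary bounds $|\nabla^m\Gamma|\le C_m\rho^{-n-m}$ in $\sigma$ gives

$$
|K|+\rho\,|\nabla K|\le Ck\qquad(t>0). \tag{3}
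$$

Define $(TF)_i=K_{ijl}*F_{jl}$, where $*$ is convolution in space and time.

**Lemma 2.** *We have $\|k*f\|_X\le C\|f\|_Y$ for all $f\in Y$. Hence there is $C_0=C_0(n,p)$ such that*

$$
\|TF\|_X\le C_0\|F\|_Y .
$$

*For every $F\in Y$, $(TF,F)$ is a Stokes pair in $\mathbb R^n\times\mathbb R$.*

*Proof.* By scaling and (1),

$$
\|k(\cdot,t)\|_{L^{s/(s-1)}}=Ct^{-\frac12-\frac n{2s}}=Ct^{\frac1p-1}\qquad(t>0).
$$

Young's inequality in $x$ therefore gives

$$
\|(k*f)(t)\|_{L^s}\le C\int_{-\infty}^t(t-t')^{\frac1p-1}\|f(t')\|_{L^{s/2}}\,dt'.
$$

Both bounds now follow from (F1) and (3).

The spatial Fourier transform of $K_{ijl}$ is $-\mathrm i\xi_l(\delta_{ij}-\xi_i\xi_j|\xi|^{-2})e^{-t|\xi|^2}$. So for $F\in C_c^\infty$, the formula $v=TF$ is Duhamel's formula for the Stokes system. The general case follows from the density of $C_c^\infty$ in $Y$. ∎

**Lemma 3.** *Let $(v,F)$ be a Stokes pair in a cylinder $Q$, with $v\in X_{\rm loc}(Q)$ and $F\in Y_{\rm loc}(Q)$. For every $\chi\in C_c^\infty(Q)$,*

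$$
\|\chi\,\delta_hv\|_X\le C_0\|\chi\,\delta_hF\|_Y+O(1)\qquad(h\to0).
$$

*Proof.* Shrinking $Q$ slightly, we may assume that $v\in X(Q)$ and $F\in Y(Q)$. Extend both by zero. This does not affect either side for small $h$. Write

$$
\chi v=T(\chi F)+\chi H+R,\qquad H=v-TF,\qquad R=\chi\,TF-T(\chi F). \tag{4}
$$

By Lemma 2, $H,R\in X$. We show that $\nabla(\chi H)$ and $\nabla R$ also belong to $X$.

*The term $\chi H$.* By Lemma 2, $(H,0)$ is a Stokes pair in $Q$. For any $\psi\in C_c^\infty(Q;\mathbb R^n)$, test (2) with the divergence-free field $\varphi=\Delta\psi-\nabla\operatorname{div}\psi$. The gradient term contributes nothing, since $\operatorname{div}H=0$. Hence

$$
(\partial_t-\Delta)\Delta H=0\quad\text{in }Q,
$$

and $\Delta H$ is smooth in $Q$ by (F2). Choose $B'\Subset B$ and $I$ with $\operatorname{supp}\chi\subset B'\times I$ and $B\times I\Subset Q$. By (F3), for a.e. $t\in I$,

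$$
\|H(t)\|_{C^1(\overline{B'})}\le C\Big(\|H(t)\|_{L^1(B)}+\sup_{B\times I}|\Delta H|\Big).
$$

The right side is in $L^p(I)$, so $\nabla(\chi H)\in X$.

*The term $R$.* With $z=(x,t)$ and $z'=(x',t')$,

$$
R(z)=\int_{t'<t}N(z,z')F(z')\,dz',\qquad N(z,z')=\big(\chi(z)-\chi(z')\big)K(z-z').
$$

Since $\chi$ is bounded and Lipschitz,

$$
|\chi(z)-\chi(z')|\le C_\chi\big(|x-x'|+\min\{1,t-t'\}\big)\le 2C_\chi\,\rho(z-z').
$$

The product rule and (3) give

$$
|N(z,z')|+|\nabla_xN(z,z')|\le C'_\chi\,k(z-z').
$$

The kernel $N$ is smooth in $x$ for $t'<t$, and $k*|F|\in X\subset L^1_{\rm loc}$ by Lemma 2. By Fubini's theorem, the weak gradient of $R$ is therefore obtained by differentiating under the integral. Thus $|\nabla R|\le C'_\chi\,k*|F|$, and $\nabla R\in X$.

*Conclusion.* Apply $\delta_h$ to (4). It commutes with the convolution $T$, so

$$
\|\delta_h(\chi v)\|_X\le C_0\|\delta_h(\chi F)\|_Y+\|\nabla(\chi H)\|_X+\|\nabla R\|_X .
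$$

Finally, $\delta_h(\chi v)-\chi\delta_hv=(\delta_h\chi)\tau_hv$ is bounded in $X$ uniformly in $h$. In the same way, $\delta_h(\chi F)-\chi\delta_hF$ is bounded in $Y$. ∎

## 4. Proof of Theorem 1

Since $p<\infty$, every point of $\Omega$ lies in a cylinder $Q\Subset\Omega$ so small that

$$
C_0\|u\|_{X(Q)}\le\tfrac14. \tag{5}
$$

Fix such a $Q$. We prove by induction on $m$ that

$$
\partial^\beta u\in X_{\rm loc}(Q)\qquad\text{for all }|\beta|\le m. \tag{6}
$$

For $m=0$ this is the hypothesis. Assume (6), let $|\alpha|=m$, and put

$$
v=\partial^\alpha u,\qquad F=\partial^\alpha(u\otimes u).
$$

Then $v\in X_{\rm loc}(Q)$, and $F\in Y_{\rm loc}(Q)$ by Leibniz's rule and Hölder's inequality. Testing the equation for $u$ with $\partial^\alpha\varphi$ shows that $(v,F)$ is a Stokes pair in $Q$.

Let $\chi\in C_c^\infty(Q)$ and let $h$ be small. Applying $\partial^\alpha$ to the identity $\delta_h(u\otimes u)=\delta_hu\otimes\tau_hu+u\otimes\delta_hu$ gives, on $\operatorname{supp}\chi$,

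$$
\delta_hF=\sum_{\beta\le\alpha}\binom\alpha\beta\Big(\delta_h\partial^\beta u\otimes\tau_h\partial^{\alpha-\beta}u+\partial^{\alpha-\beta}u\otimes\delta_h\partial^\beta u\Big).
$$

If $\beta\ne\alpha$, then $|\beta|+1\le m$. By (6), all factors in such a term are bounded in $X(\operatorname{supp}\chi)$ as $h\to0$. (There are no such terms when $m=0$.) The term $\beta=\alpha$ is $\delta_hv\otimes\tau_hu+u\otimes\delta_hv$. Hence

$$
\|\chi\,\delta_hF\|_Y\le2\|u\|_{X(Q)}\|\chi\,\delta_hv\|_X+O(1).
$$

Lemma 3 and (5) now give

$$
\|\chi\,\delta_hv\|_X\le\tfrac12\|\chi\,\delta_hv\|_X+O(1).
$$

For each small $h\ne0$ this norm is finite, because $v\in X_{\rm loc}(Q)$. So we may absorb it and obtain $\|\chi\delta_hv\|_X=O(1)$. Thus $\chi\,\partial_e\partial^\alpha u\in X$. Since $\chi$, $e$ and $\alpha$ were arbitrary, (6) holds for $m+1$.

By a finite covering, every spatial derivative of $u$ belongs to $X(B\times I)$ for every cylinder $B\times I\Subset\Omega$. As $s>n$, Sobolev's embedding $W^{m+1,s}(B)\subset C^m(\overline B)$ gives $u\in L^p(I;C^m(\overline B))$ for every $m$. ∎

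## 5. The classical criterion as a consequence

The proofs of Theorems 1 and A are complete. We add a corollary showing that the classical conclusion, with derivatives bounded in time, also follows.

**Corollary 4.** *Under the hypotheses of Theorem 1, the vorticity $\omega_{ij}=\partial_iu_j-\partial_ju_i$ and all its spatial derivatives are locally bounded in $\Omega$. If in addition $u\in L^q_tL^1_x$ locally for some $q\in[1,\infty]$, then $u\in L^q_tC^\infty_x$ locally.*

*Proof.* Test the equation with $\varphi=e_j\partial_i\psi-e_i\partial_j\psi$, where $\psi$ is a scalar test function. This gives $(\partial_t-\Delta)\omega=g$, where the entries of $g$ are linear combinations of second spatial derivatives of $u\otimes u$.

Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on a given cylinder $Q\Subset\Omega$. By Theorem 1 and $p>2$, the function $\chi g$ and all its spatial derivatives lie in $L^1_tL^\infty_x$. Since $\|\Gamma(\cdot,t)\|_{L^1}\le1$, the potential $\Gamma*(\chi g)$ and all its spatial derivatives are bounded. The difference $\omega-\Gamma*(\chi g)$ solves the heat equation in $Q$, so it is smooth there by (F2). This proves the first assertion.

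Since $\Delta u_j=\partial_i\omega_{ij}$, (F3) now gives, for $B'\Subset B$ and $B\times I\Subset\Omega$,

$$
\|u(t)\|_{C^m(\overline{B'})}\le C\big(1+\|u(t)\|_{L^1(B)}\big)\qquad\text{for a.e. }t\in I,
$$

with $C$ independent of $t$. The second assertion follows. ∎

The case $q=\infty$ contains the interior criterion of Serrin, Struwe and Takahashi in the range (1).
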